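\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\NN{{\mathbb N}}
\def\D{{\Delta}}
\def\F{{\mathcal F}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Symbolic powers and optimal bases]{Cohen-Macaulayness of symbolic powers\\ and optimal bases of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohen-Macaulayness, Stanley-Reisner ideal, symbolic power, matroid complex, filtration}

\begin{abstract}
We give a short proof of the theorem of Minh-Trung and Varbaro that matroid complexes are characterized by the Cohen-Macaulayness of all symbolic powers of their Stanley-Reisner ideals. For a matroid complex, sorting the monomials by the weight of an optimal facet gives a filtration whose factors are free modules over polynomial rings. For any other complex, one exact sequence shows that no symbolic power beyond the second is Cohen-Macaulay. The only homological tool is the depth lemma.
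\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to show that the characterization of matroids by Cohen-Macaulay symbolic powers follows directly from the definitions. Let $S = k[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field $k$, and let $\D$ be a simplicial complex on $[n] = \{1,\dots,n\}$ with set of facets $\F(\D)$. For $F \subseteq [n]$ we put $P_F = (x_i \mid i \notin F)$. The symbolic powers of the Stanley-Reisner ideal $I_\D$ are the ideals
$$I_\D^{(m)} = \bigcap_{F \in \F(\D)} P_F^m.$$
Thus, a monomial $x^\a = x_1^{a_1}\cdots x_n^{a_n}$ lies in $I_\D^{(m)}$ if and only if $\sum_{i \notin F} a_i \ge m$ for every facet $F$. One calls $\D$ a {\it matroid complex} if it satisfies the {\it augmentation axiom}: for faces $A,B$ with $|A| < |B|$ there is $j \in B \setminus A$ such that $A \cup \{j\}$ is a face.
\smallskip

The following result is due to Minh and Trung \cite[Theorem 3.5]{MT} and, independently, to Varbaro \cite[Theorem 2.1]{Va}.
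\medskip

\noindent{\bf Main Theorem.}
The ring $S/I_\D^{(m)}$ is Cohen-Macaulay for every $m \ge 1$ precisely when $\D$ is a matroid complex.
\medskip

Minh and Trung used Takayama's formula for local cohomology \cite{Ta} and linear programming. Varbaro used the Cohen-Macaulayness of the symbolic Rees algebra and the dimension of its fiber cone. Later Terai and Trung \cite[Theorem 3.6]{TT} showed that $\D$ is a matroid complex as soon as $S/I_\D^{(m)}$ satisfies Serre's condition $(S_2)$ for one $m \ge 3$.
\smallskip

More elementary proofs have been found since. Bandari and Soleyman Jahan \cite{BS} obtained the sufficient part by polarizing $I_\D^{(m)}$, passing to the Alexander dual and showing that it has linear quotients. Lyle and Mantero \cite{LM} proved both parts by polarization, using vertex decomposability and Hochster-Huneke graphs. Mantero and Nguyen \cite{MN}, in a study of Gorenstein liaison, proved the sufficient part for the larger class of colons of $I_\D^{(m)}$ by squarefree monomials. Recently H\`a and Minh \cite{HM} gave a short argument for the analogue of the necessary part for quotients of symbolic powers, based on a relative version of Takayama's formula.
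\smallskip

Our proof uses no polarization, duality, liaison or local cohomology, and no combinatorial criterion for the Cohen-Macaulay or the $(S_2)$ property. In Section 1 we obtain the sufficient part by writing down a filtration, with no induction on the matroid.
\medskip

\noindent{\bf Theorem 1.2.}
Let $\D$ be a matroid complex and $m \ge 1$. Then $S/I_\D^{(m)}$ has a finite filtration in which every factor is a finite free module over $S/P_F$ for some facet $F$. In particular, $S/I_\D^{(m)}$ is Cohen-Macaulay.
\medskip

The idea is to view the exponents of a monomial as weights on the vertices. In a matroid, the optimality of a facet $F$ can be tested by single exchanges. Once the weights outside $F$ are fixed, it therefore amounts to a separate lower bound for each weight inside $F$, and such bounds describe a free module. For $m = 1$ this is the classical shelling of a matroid complex \cite{Bj}, read as a filtration in the manner of Dress \cite{Dr}. Exchanges at an optimal facet were also used in \cite{Va}, there to count generators.
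\smallskip

In Section 2 we prove the necessary part in the strong form of Terai and Trung, which takes no extra work.
\medskip

\noindent{\bf Theorem 2.2.}
If $\D$ is not a matroid complex and $m \ge 3$, then $S/I_\D^{(m)}$ has a localization of depth at most $1$ and dimension at least $2$.
\medskip

The test monomial and the maximal face in this proof are the same as in \cite{HM}; see also \cite[Example 4.7]{MT}. We replace the computation of local cohomology by exhibiting one associated prime, in the spirit of Hartshorne's connectedness theorem \cite{Ha}.
\smallskip

Besides basic facts on monomial ideals and associated primes we need only the depth lemma \cite[Proposition 1.2.9]{BH}: for an exact sequence $0 \to M' \to M \to M'' \to 0$ of finite modules over a Noetherian local ring, or of finite graded $S$-modules,
\begin{align*}
\depth M &\ge \min\{\depth M',\ \depth M''\},\\
\depth M'' &\ge \min\{\depth M' - 1,\ \depth M\}.
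\end{align*}

\section{Cohen-Macaulayness for matroid complexes}

Throughout this section $\D$ is a matroid complex. By the augmentation axiom all facets have the same number $d$ of elements, and $\dim S/I_\D^{(m)} = d$. We begin with the classical test for an optimal basis (cf.\ \cite[Chapters 39 and 40]{Sch}).

\begin{Lemma}\label{optimal}
Let $c_1,\dots,c_n$ be distinct real numbers. A facet $F$ minimizes $\sum_{i \notin F} c_i$ among all facets if and only if $c_i > c_j$ whenever $i \in F$, $j \notin F$ and $(F \setminus \{i\}) \cup \{j\} \in \D$.
\end{Lemma}

\begin{proof}
A minimizing facet satisfies the condition, since otherwise an exchange would lower the sum. So it suffices to show that two different facets $F,G$ cannot both satisfy it. Let $i$ be the element of their symmetric difference with the smallest $c_i$, say $i \in F \setminus G$. Augmenting $F \setminus \{i\}$ from $G$ we find $j \in G \setminus F$ with $(F \setminus \{i\}) \cup \{j\} \in \D$. Since $c_i < c_j$, the condition fails for $F$.
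\end{proof}

We shall apply this to $c_i = a_i + 2^{-i}$, where $\a \in \NN^n$. The terms $2^{-i}$ serve only to break ties.

\begin{Theorem}\label{filtration}
Let $\D$ be a matroid complex and $m \ge 1$. Then $S/I_\D^{(m)}$ has a finite filtration in which every factor is a finite free module over $S/P_F$ for some facet $F$. In particular, $S/I_\D^{(m)}$ is Cohen-Macaulay.
\end{Theorem}

\begin{proof}
For $\a \in \NN^n$ put
$$w_F(\a) = \sum_{i \notin F}(a_i + 2^{-i}), \qquad w(\a) = \min_{F \in \F(\D)} w_F(\a).$$
The integer part of $w_F(\a)$ is $\sum_{i \notin F}a_i$, and its fractional part determines $F$. In particular, $x^\a \in I_\D^{(m)}$ iff $w(\a) \ge m$.

Let $t_0 < \dots < t_{r-1}$ be the finitely many values of $w$ below $m$, and put $t_r = m$. Since $w$ is nondecreasing in each coordinate, the monomials $x^\a$ with $w(\a) \ge t_s$ form a $k$-basis of an ideal $J_s$, and
$$S = J_0 \supset J_1 \supset \dots \supset J_r = I_\D^{(m)}.$$
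The factor $M = J_s/J_{s+1}$ has as a $k$-basis the monomials $x^\a$ with $w(\a) = t_s$. Let $F$ be the facet determined by the fractional part of $t_s$. Then $w(\a) = t_s$ iff $w_F(\a) = t_s$ and the minimum is attained at $F$. By Lemma \ref{optimal} this means that
\begin{gather}
\sum_{j \notin F} a_j = \lfloor t_s \rfloor, \label{outside}\\
a_i + 2^{-i} > a_j + 2^{-j} \quad \big(i \in F,\ j \notin F,\ (F \setminus \{i\}) \cup \{j\} \in \D\big). \label{inside}
\end{gather}

Multiplication by a variable $x_j$ with $j \notin F$ destroys (\ref{outside}). Hence $P_FM = 0$, and $M$ is a module over $S/P_F = k[x_i \mid i \in F]$. There are finitely many ways to choose the coordinates $a_j$, $j \notin F$, subject to (\ref{outside}). For each choice, (\ref{inside}) is just a lower bound on each of the coordinates $a_i$, $i \in F$, separately. So there is a smallest solution $\b \in \NN^n$ belonging to this choice, and the monomials of all these solutions span $x^\b k[x_i \mid i \in F]$. Therefore the monomials $x^\b$, one for each choice, form a basis of $M$ over $S/P_F$.

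Thus every factor has depth $d$. By the depth lemma, $\depth S/I_\D^{(m)} \ge d = \dim S/I_\D^{(m)}$.
\end{proof}

\begin{Remark}
Adjoining the monomials $x^\b$ one at a time refines the above chain to a chain of monomial ideals with factors $S/P_F$, $F \in \F(\D)$. So $S/I_\D^{(m)}$ is clean, which was first shown in \cite[Theorem 2.1]{BS}.
\end{Remark}

\begin{Example}
Let $\D$ consist of three isolated vertices and let $m = 2$. The values of $w$ below $2$ are $\frac38, \frac58, \frac68, \frac{11}8, \frac{13}8, \frac{14}8$. The corresponding factors are
\begin{gather*}
k[x_1], \qquad x_2k[x_2], \qquad x_3k[x_3], \qquad x_1x_2k[x_1] \oplus x_1x_3k[x_1],\\
x_1x_2^2k[x_2] \oplus x_2x_3k[x_2], \qquad x_1x_3^2k[x_3] \oplus x_2x_3^2k[x_3].
\end{gather*}
From them we read off the Hilbert series $(1+2z+3z^2+3z^3)/(1-z)$ of three non-collinear double points in the projective plane.
\end{Example}

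\section{Non-Cohen-Macaulayness for other complexes}

Now let $\D$ be an arbitrary simplicial complex, not necessarily pure. It is well known that a failure of the augmentation axiom can be located at three vertices \cite[Theorem 39.1]{Sch}. We include the argument.

\begin{Lemma}\label{three}
If $\D$ is not a matroid complex, there are distinct vertices $i,j,l$ and a set $U \subseteq [n] \setminus \{i,j,l\}$ such that
\begin{equation}\label{witness}
U \cup \{i\},\ U \cup \{j,l\} \in \D \quad \text{and} \quad U \cup \{i,j\},\ U \cup \{i,l\} \notin \D.
\end{equation}
\end{Lemma}

\begin{proof}
Choose faces $A,B$ with $|A| < |B|$ for which the axiom fails and $|A \setminus B|$ is minimal. Clearly $A \not\subseteq B$. Take $i \in A \setminus B$ and put $U = A \setminus \{i\}$. By minimality we can augment $U$ twice from $B$, which gives a face $U \cup \{j,l\}$ with distinct $j,l \in B \setminus A$. By the choice of $A$ and $B$, neither $A \cup \{j\}$ nor $A \cup \{l\}$ is a face.
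\end{proof}

\begin{Theorem}\label{converse}
If $\D$ is not a matroid complex and $m \ge 3$, then $S/I_\D^{(m)}$ has a localization of depth at most $1$ and dimension at least $2$.
\end{Theorem}

\begin{proof}
Fix $i,j,l$ as in Lemma \ref{three}, choose $U \subseteq [n] \setminus \{i,j,l\}$ maximal subject to (\ref{witness}), and put $P = P_U$. Since $U \cup \{j,l\}$ is a face, $\dim (S/I_\D^{(m)})_P \ge 2$. Splitting the facets according to whether they contain $i$, we set
$$J = \bigcap_{F \in \F(\D),\ i \in F} P_F^m, \qquad K = \bigcap_{G \in \F(\D),\ i \notin G} P_G^m.$$

We claim that $P$ is an associated prime of $S/(J+K)$. Let $f = x_i^{m-1}x_jx_l$. Since $m \ge 3$, we have $f \notin P_F^m$ iff $i \in F$ or $\{j,l\} \subseteq F$. The ideal $P_F^m : f$ is $P_F$-primary in this case and equals $S$ otherwise. Hence a prime $P_W$ contains the monomial ideal
$$L = (J+K):f = (J:f) + (K:f)$$
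iff $W \subseteq F \cap G$ for some facets $F,G$ with $i \in F \setminus G$ and $j,l \in G$. By (\ref{witness}) this holds for $W = U$. If it holds for some $W \supseteq U$, then $F \supseteq U \cup \{i\}$, so that $j,l \notin F$. Thus $W$ avoids $i,j,l$ and satisfies (\ref{witness}), which forces $W = U$. Since all minimal primes of $L$ have the form $P_W$, this shows that $P$ is one of them. Multiplication by $f$ embeds $S/L$ in $S/(J+K)$, and the claim follows.

On the other hand, $P$ is associated neither to $S/J$ nor to $S/K$, because $U$ is not a facet. Now localize at $P$ the exact sequence
$$0 \to S/I_\D^{(m)} \to S/J \oplus S/K \to S/(J+K) \to 0.$$
The middle term has positive depth and the last term has depth $0$. By the depth lemma, $\depth (S/I_\D^{(m)})_P \le 1$.
\end{proof}

Recall that a ring $R$ satisfies $(S_2)$ if $\depth R_P \ge \min\{2,\dim R_P\}$ for all primes $P$. The two theorems together give the Main Theorem and its refinement by Terai and Trung.

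\begin{Corollary}[\cite{MT}, \cite{Va}, \cite{TT}]
For a simplicial complex $\D$ the following conditions are equivalent:\par
{\rm (i)} $\D$ is a matroid complex,\par
{\rm (ii)} $S/I_\D^{(m)}$ is Cohen-Macaulay for every $m \ge 1$,\par
{\rm (iii)} $S/I_\D^{(m)}$ is Cohen-Macaulay for some $m \ge 3$,\par
{\rm (iv)} $S/I_\D^{(m)}$ satisfies $(S_2)$ for some $m \ge 3$.
\end{Corollary}

\begin{proof}
Theorem \ref{filtration} gives (i) $\Rightarrow$ (ii), the implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are trivial, and Theorem \ref{converse} gives (iv) $\Rightarrow$ (i).
\end{proof}

\begin{Remark}
The assumption $m \ge 3$ was used only to ensure that $x_jx_l \notin P_F^m$. It cannot be weakened: the $5$-cycle is not a matroid complex, although the second symbolic power of its Stanley-Reisner ideal is Cohen-Macaulay \cite[Remark 4.6]{MT}.
\end{Remark}

\begin{thebibliography}{Sch}

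\bibitem[BS]{BS} S. Bandari and A. Soleyman Jahan, {\it The cleanness of (symbolic) powers of Stanley-Reisner ideals}, Czechoslovak Math. J. 67 (2017), 767--778.

\bibitem[Bj]{Bj} A. Bj\"orner, {\it The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge University Press, 1992, 226--283.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay Rings}, Cambridge University Press, 1993.

\bibitem[Dr]{Dr} A. Dress, {\it A new algebraic criterion for shellability}, Beitr\"age Algebra Geom. 34 (1993), 45--55.

\bibitem[HM]{HM} T. H. H\`a and N. C. Minh, {\it Cohen-Macaulay higher conormal and K\"ahler differential modules of squarefree monomial ideals}, arXiv:2609.18071.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[LM]{LM} J. Lyle and P. Mantero, {\it Ordinary and symbolic powers of matroids via polarization}, arXiv:2505.17398.

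\bibitem[MN]{MN} P. Mantero and V. Nguyen, {\it Slightly mixed symbolic powers of matroids are locally glicci}, arXiv:2510.19018.

\bibitem[MT]{MT} N. C. Minh and N. V. Trung, {\it Cohen-Macaulayness of monomial ideals and symbolic powers of Stanley-Reisner ideals}, Adv. Math. 226 (2011), 1285--1306.

\bibitem[Sch]{Sch} A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[Ta]{Ta} Y. Takayama, {\it Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals}, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005), 327--344.

\bibitem[TT]{TT} N. Terai and N. V. Trung, {\it Cohen-Macaulayness of large powers of Stanley-Reisner ideals}, Adv. Math. 229 (2012), 711--730.

\bibitem[Va]{Va} M. Varbaro, {\it Symbolic powers and matroids}, Proc. Amer. Math. Soc. 139 (2011), 2357--2366.

\end{thebibliography}

\end{document}
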